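\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\begin{center}
{\Large\bf Cancellation of quark off-shell terms and an exact\\[1mm]
sum rule for the direct $K_L\to\gamma\gamma$ amplitude}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quotation}
\noindent
We evaluate, beyond the chiral limit, the direct $K_L\to\gamma\gamma$
amplitude induced by the short-distance $s\to d\gamma$ transition. In
ladder bound-state models, for any interaction between colour currents and
any quark masses, the off-shell contribution is cancelled exactly by an
exchange current contained in the same operator. The $\cO(p^4)$ direct term
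reported in such a model is therefore absent. The surviving magnetic
amplitude obeys a QCD sum rule which is exact at physical quark masses.
We use it to extend the known tree-level amplitude to one loop, $\cO(p^8)$.
All chiral logarithms of this order are absorbed into $F_K$ and two vacuum
tensor coefficients already computed on the lattice, leaving a single
mass-independent constant.
\end{quotation}

\section{Introduction}

The quarks in a kaon are far from their mass shell, and it is natural to
ask whether a weak operator which vanishes for free quarks can make the
kaon decay. Eeg and Picek found such a contribution to
$K_L\to\gamma\gamma$ in the chiral quark model \cite{ep}. Kekez,
Klabu\v{c}ar, Kumeri\v{c}ki and Picek \cite{kkkp} then treated the kaon as
a Bethe--Salpeter bound state. Their off-shell amplitude was about ten times
the magnetic-moment one and survived in the chiral limit, so they
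identified it as a new direct term of order $\cO(p^4)$. Similar effects
were later reported for heavy-light atoms \cite{ekp}. These findings
conflict with the general theorem that operators vanishing by the equations
of motion do not affect the $S$ matrix \cite{eom}. To our knowledge, the
conflict has not been resolved within the bound-state models themselves.

More recent phenomenology retains only the magnetic operator. The best
evaluation of its matrix element known to us is that of Mertens and Smith
\cite{ms}. They work at tree level in chiral perturbation theory ($\chi$PT)
and allow an error of one third, in view of unknown $SU(3)$ breaking. The
tree-level coupling is fixed by a soft-pion relation to the magnetic
susceptibility of the vacuum \cite{soft}, which holds in the chiral limit.
The long-distance amplitude due to four-quark operators is a separate
problem, treated at $\cO(p^6)$ in ref.~\cite{gst}. Like ref.~\cite{kkkp},
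we deal with the direct amplitude only.

The present paper has three results. First, we find the terms missing from
the bound-state calculation and prove that the complete off-shell amplitude
is zero for an arbitrary kernel, eq.~(\ref{zero}). Second, we replace the
soft-pion relation by a sum rule valid at any quark masses,
eqs.~(\ref{sr}) and (\ref{srfin}). Third, we obtain the one-loop
amplitude, eqs.~(\ref{nlo}) and (\ref{logs}).

We use the normalization of ref.~\cite{kkkp},
\beq
\cL_{K_2}=\alpha\,C_{K_2}\,\epsilon_{\mu\nu\rho\sigma}
F^{\mu\nu}F^{\rho\sigma}K_2\;,\qquad K_2=(K^0+\bar K^0)/\sqrt2\;,
\label{defC}
\eeq
in which the measured width corresponds to
$|C_{K_2}|\simeq59\times10^{-12}\,{\rm MeV}^{-1}$. The electroweak loops
generate the operator
$B\,\epsilon^{\mu\nu\lambda\rho}F_{\mu\nu}\,
\bar d\,i\!\stackrel{\leftrightarrow}{D}_\lambda\!\gamma_\rho Ls$, where
$D$ contains both the photon and the gluon. For real photons it is the sum
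of an off-shell and a magnetic part \cite{ep},
\begin{align}
\cL_F&=B_F\,\bar d\,[(i\gamma\cdot D-m_d)\,\sigma F\,L
+\sigma F\,R\,(i\gamma\cdot D-m_s)]\,s\;,\label{LF}\\
\cL_\sigma&=B_\sigma\,\bar d\,\sigma F\,(m_sR+m_dL)\,s\;.\label{Ls}
\end{align}
Here $\sigma F=\sigma_{\mu\nu}F^{\mu\nu}$ and $R,L=(1\pm\gamma_5)/2$, and
hermitian conjugates are understood. The two coefficients run differently
below $M_W$, so we keep them independent:
\beq
B_{F,\sigma}=\frac{G_F}{\sqrt2}\,\frac{e}{4\pi^2}\,\lambda_u\,
\hat B_{F,\sigma}\;,\qquad\lambda_u\simeq0.215\;.
\label{defB}
\eeq
We work to first order in $B_{F,\sigma}$ and to lowest order in $e$. The
common charge of the $d$ and $s$ quarks is $e_D=-e/3$, and
$F_K\simeq156$~MeV.

Section 2 treats $\cL_F$ in bound-state models. Section 3 treats
$\cL_\sigma$ in QCD. Numerical estimates are confined to section 4.

\section{Bound-state evaluation of the off-shell amplitude}

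Let $q=(d,s)$, let $m$ be the diagonal mass matrix, and define the flavour
matrix $\lambda$ by $\bar q\lambda q=\bar ds$. We regard the photon as an
external field and put $S^{-1}=\gamma\cdot(i\partial-e_DA)-m$. A ladder
model replaces the gluons by an interaction between two colour currents
$\bar q\gamma_\mu t^aq$. The dressed propagator in the external field
solves the Schwinger--Dyson equation (SDE)
\beq
G^{-1}=S^{-1}-\Sigma[G]\;,\qquad
\Sigma[Y](x,y)=K^{\mu\nu}(x-y)\,\gamma_\mu Y(x,y)\gamma_\nu\;.
\label{sde}
\eeq
Couplings and colour factors are included in the kernel, which is arbitrary
apart from $K^{\mu\nu}(z)=K^{\nu\mu}(-z)$. The model of ref.~\cite{kkkp} is
the case $K^{\mu\nu}\propto\eta^\mu\eta^\nu z_\perp^2\,\delta(\eta\cdot z)$,
with $\eta$ fixed along the kaon momentum. If a regulator is needed, we
take one that permits shifts of the loop momenta.

The off-shell lagrangian has the form
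\begin{gather}
\cL_F=\bar q\,[(i\gamma\cdot D-m)X+\bar X(i\gamma\cdot D-m)]\,q\;,
\nonumber\\
X=B_F\,\lambda\,\sigma F\,L\;,\qquad\bar X=B_F\,\lambda\,\sigma F\,R\;.
\label{defX}
\end{gather}
It enters the model in two ways. The part without a gluon is the one-body
vertex
\beq
V=S^{-1}X+\bar XS^{-1}\;.
\label{defV}
\eeq
The part with a gluon changes the colour current, by
$\gamma_\mu\to\gamma_\mu+w_\mu$ with
\beq
w_\mu=\gamma_\mu X+\bar X\gamma_\mu
=B_F\,\lambda\,\{\gamma_\mu,\sigma F\}\,L\;.
\label{defw}
\eeq
This is the two-photon seagull of ref.~\cite{kkkp} with a gluon in place of
the photon from $D$. Inserted at either end of the interaction, it gives
the \emph{exchange current}
\beq
\Sigma_w(x,y)=K^{\mu\nu}(x-y)\,
[\,w_\mu(x)G(x,y)\gamma_\nu+\gamma_\mu G(x,y)w_\nu(y)\,]\;.
\label{exch}
\eeq
Note that $\Sigma_w$ is of the same order in the interaction as the
self-energy which takes the quarks off shell.

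Linearizing the SDE in $B_F$, we find that the flavour-changing part
$\delta G$ of the propagator satisfies
\beq
\cB[\delta G]=-\cV\;,\qquad\cV=V-\Sigma_w\;,\qquad
\cB[Y]\equiv G^{-1}YG^{-1}-\Sigma[Y]\;.
\label{lin}
\eeq
Let a subscript denote the order in the photon field. Since $\cV_0=0$,
\beq
\delta G_1=-\cB_0^{-1}\cV_1\;,\qquad
\cB_0\,\delta G_2=-(\cV_2-\cB_1\cB_0^{-1}\cV_1)\;.
\eeq
The inverse is taken at the four-momentum of a single photon, where there
is no bound state as long as the quarks are massive. At the total momentum
of the two photons, $\cB_0$ has a zero mode. This is the kaon wave function
$\chi=G_0{\cal M}G_0$, and $\cB_0\chi=0$ is the Bethe--Salpeter equation
(BSE) for the vertex ${\cal M}$. The symmetry of the kernel implies
$\Tr Z\,\cB_0[Y]=\Tr\cB_0[Z]\,Y$, where Tr includes the integrations.
The residue of $\delta G_2$ at the kaon pole therefore gives, up to a
phase, the decay amplitude
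\beq
{\cal A}_F=N_c\,\Tr\chi\,(\cV_2-\cB_1\cB_0^{-1}\cV_1)\;.
\label{amp}
\eeq

The graphs of ref.~\cite{kkkp} follow from (\ref{amp}) after three
truncations. One drops $\Sigma_w$, replaces $\cB_0^{-1}V_1$ by $G_0V_1G_0$,
and uses the bare photon vertex in $\cB_1$. The first term then becomes the
seagull graph and the second becomes the triangle graphs.

The untruncated expression can be evaluated without solving either the SDE
or the BSE. Put $Y=XG+G\bar X$. Substituting (\ref{defw}) in (\ref{exch})
gives
\beq
\Sigma_w=\bar X\,\Sigma[G]+\Sigma[Y]+\Sigma[G]\,X\;,
\eeq
while the SDE gives
\beq
G^{-1}YG^{-1}=G^{-1}X+\bar XG^{-1}=V-\Sigma[G]\,X-\bar X\,\Sigma[G]\;.
\eeq
Combining the two equations, we obtain
\beq
\cB[\,XG+G\bar X\,]=V-\Sigma_w\;.
\label{master}
\eeq
This holds for any local matrices $X$ and $\bar X$. In the case
(\ref{defX}) we have $Y_0=0$, so that $\cV_1=\cB_0Y_1$ and
$\cV_2=\cB_0Y_2+\cB_1Y_1$. Hence
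\beq
{\cal A}_F=N_c\,\Tr\chi\,\cB_0[Y_2]=N_c\,\Tr\cB_0[\chi]\,Y_2=0\;.
\label{zero}
\eeq
\emph{The exchange current cancels the one-body off-shell amplitude for
every kernel, all quark masses and any complex $B_F$.}

The cancellation extends beyond the ladder. Let $\Sigma$ be any set of
diagrams built from dressed quark lines and colour vertices, and let the
BSE kernel be $\delta\Sigma/\delta G$ \cite{mun}. To first order, $\cL_F$
replaces each vertex $\gamma_\mu$ by $(1+\bar X)\gamma_\mu(1+X)$. If we also
replace $G$ by $(1-X)G(1-\bar X)$, these factors cancel at both ends of
each internal quark line. Then $\Sigma$, $S^{-1}$ and $G^{-1}$ all acquire
the same outer factors, and the SDE remains satisfied. Thus $\delta G=-Y$
again. In $Y_2=XG_1+G_1\bar X$ only one photon enters the propagator, so
there is no bound-state pole in the total momentum.

In QCD the same statement is immediate. The insertion of $\cL_F$ changes
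the propagator $\cS=(i\gamma\cdot D-m)^{-1}$ in a fixed gluon field by
$-(X\cS+\cS\bar X)$. It leaves the determinant unchanged, because
$\lambda$ is off-diagonal. This is the theorem of ref.~\cite{eom}, and
eq.~(\ref{zero}) shows how a bound-state model complies with it.

The trade between off-shell vertices and many-body operators is familiar
from nuclear physics \cite{fht}. The field redefinition $q\to(1+X)q$ was
applied to the present operator in ref.~\cite{ekp}. There it left a term
proportional to the binding potential (eq.~(22) of the first paper), which
was taken to be the physical effect. For a gauge potential, that term is
cancelled by the vertex (\ref{defw}) once the binding field is included in
the covariant derivative of $\cL_F$.

\section{QCD evaluation of the magnetic amplitude}

The direct amplitude is thus the matrix element of $\cL_\sigma$. One photon
comes from the explicit field strength and the other from the hadronic
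system. Denote the momentum of the latter by $k$, and put
$f_{\mu\nu}=\langle\gamma(k)|F_{\mu\nu}(0)|0\rangle$. For $\Gamma_S=1$ and
$\Gamma_P=i\gamma_5$ we define
\beq
W_j^{\mu\nu}=-i\int d^4x\,e^{-ipx}\,\langle\gamma(k)|\,T\,\{
\bar d\sigma^{\mu\nu}\Gamma_js(0)\;\bar s\Gamma_jd(x)\}\,|0\rangle\;,
\qquad j=S,P\;.
\label{defW}
\eeq
With $k'=p-k$ and photon polarization $\varepsilon$, parity allows the
three antisymmetric tensors $k\wedge\varepsilon$, $k'\wedge\varepsilon$ and
$(\varepsilon\cdot k')\,k\wedge k'$. Both operators are neutral, so gauge
invariance makes the second coefficient $k\cdot k'$ times the third. Hence
\beq
W_j^{\mu\nu}=e_D\,\big[\,\Pi_j\,f^{\mu\nu}
+\Pi'_j\,(k'^\mu f^{\nu\rho}-k'^\nu f^{\mu\rho})\,k'_\rho\,\big]\;,
\label{dec}
\eeq
with coefficients free of kinematic singularities. We set $k'^2=0$ and
regard them as functions of $p^2$. The second structure vanishes when
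contracted with the field strength of a real photon of momentum $k'$, or
with its dual. It also vanishes at $p=0$. The same function $\Pi_P$ thus
describes both the decay and the zero-momentum correlator.

Choose the kaon phase so that
$\langle\bar K^0|\bar si\gamma_5d|0\rangle=F_KM_K^2/(m_s+m_d)$, and define
the form factor $T_K$ by
\beq
\langle\gamma|\,\bar d\sigma_{\mu\nu}i\gamma_5s\,|\bar K^0\rangle
=-e_D\,T_K\,f_{\mu\nu}+\dots\;,
\label{defT}
\eeq
where the dots stand for the second structure. Separating the kaon pole,
\beq
\Pi_P(p^2)=\frac{F_KM_K^2}{m_s+m_d}\,\frac{T_K}{M_K^2-p^2}
+\hat\Pi_P(p^2)\;.
\label{pole}
\eeq
The remainder $\hat\Pi_P$ is analytic below the $K\pi\pi$ threshold.

Since $i\sigma_{\mu\nu}\gamma_5$ is the dual of $\sigma_{\mu\nu}$ up to a
conventional sign, $T_K$ determines both parities of the photon pair.
With $\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}F^{\rho\sigma}$,
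eq.~(\ref{Ls}) becomes
\beq
\cL_{\rm eff}=\tfrac12\,e_DB_\sigma T_K\,\big[\pm(m_s+m_d)
F_{\mu\nu}\tilde F^{\mu\nu}+i(m_s-m_d)F_{\mu\nu}F^{\mu\nu}\big]\,\bar K^0
+{\rm h.c.}
\label{leff}
\eeq
For complex $B_\sigma$ this includes the CP-violating amplitudes. For real
$B_\sigma$, comparison with (\ref{defC}) and (\ref{defB}) gives
\beq
|C_{K_2}|=G_F\lambda_u\,\frac{|\hat B_\sigma|}{6\pi}\,F_{\rm dir}\;,
\qquad F_{\rm dir}=\tfrac12(m_s+m_d)\,|T_K|\;.
\label{CK}
\eeq
The quantity $F_{\rm dir}$ takes the place of $F_K-F_{LD}$ in
ref.~\cite{kkkp}.

We now relate $T_K$ to the vacuum tensor coefficients \cite{is}, defined by
\beq
\langle\gamma|\,\bar q_a\sigma_{\mu\nu}q_a\,|0\rangle
=-i\,\langle\tr\sigma_{\mu\nu}\cS_a\rangle=e_D\,\tau_a\,f_{\mu\nu}\;,
\qquad a=d,s\;.
\label{deftau}
\eeq
Here the trace is over colour and spin at coincident points, and the
brackets denote the part of the gluon average linear in the photon field.
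The average includes the coupling of the photon to sea quarks. We use a
regulator which preserves non-singlet chiral symmetry.

The correlator (\ref{defW}) has only one quark contraction. At $p=0$ it is
$-i\langle\tr\sigma^{\mu\nu}\Gamma_j\cS_s\Gamma_j\cS_d\rangle$. In any gluon
and photon field we have $\cS_d^{-1}-\cS_s^{-1}=m_s-m_d$ and
$\cS_s^{-1}\gamma_5+\gamma_5\cS_d^{-1}=-(m_s+m_d)\gamma_5$. Therefore
\beq
\cS_s\cS_d=\frac{\cS_s-\cS_d}{m_s-m_d}\;,\qquad
\cS_s\gamma_5\cS_d=-\frac{\gamma_5\cS_d+\cS_s\gamma_5}{m_s+m_d}\;.
\label{wi}
\eeq
Because $\gamma_5$ commutes with $\sigma^{\mu\nu}$, it follows that
\beq
\Pi_S(0)=\frac{\tau_s-\tau_d}{m_s-m_d}\;,\qquad
\Pi_P(0)=\frac{\tau_s+\tau_d}{m_s+m_d}\;.
\label{let}
\eeq
Inserting (\ref{pole}), we arrive at the sum rule
\beq
F_KT_K=\tau_d+\tau_s-(m_s+m_d)\,\hat\Pi_P(0)\;.
\label{sr}
\eeq
No expansion in the quark masses has been made. The reasoning is modelled
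on the finite-mass form of the Gell-Mann--Oakes--Renner relation
\cite{gmor}, and the chiral limit of (\ref{sr}) is the relation of
ref.~\cite{soft}.

Besides its multiplicative renormalization, $\tau_a$ has an additive
logarithmic divergence. This equals $m_a$ times a coefficient common to $d$
and $s$ \cite{bep}, and it cancels against $\hat\Pi_P(0)$ in (\ref{sr}). To
remove it from each term, we add and subtract $(m_s+m_d)\Pi_S(0)$ and use
(\ref{let}):
\begin{gather}
F_KT_K=2\bar\tau+(m_s+m_d)\,\Delta\;,\label{srfin}\\
\bar\tau=\frac{m_s\tau_d-m_d\tau_s}{m_s-m_d}\;,\qquad
\Delta=\Pi_S(0)-\hat\Pi_P(0)\;.\nonumber
\end{gather}
The combination $\bar\tau$ is unchanged by
$\tau_a\to\tau_a+{\rm const}\times m_a$. Both terms in (\ref{srfin}) are
therefore independent of the subtraction prescription.

These relations also hold in any covariant ladder model. The ladder
versions of (\ref{wi}) are the cases $X=-\bar X=\lambda^T$ and
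$X=\bar X=\lambda^T\gamma_5$ of (\ref{master}), for both of which $w_\mu=0$.

The second identity (\ref{wi}) also excludes an $\cO(p^4)$ term for a whole
class of operators. Consider $F^{\mu\nu}\bar d\,\Omega_{\mu\nu}Ls$, where
$\Omega_{\mu\nu}$ is flavour blind, gauge covariant and odd in the $\gamma$
matrices. It may contain any number of derivatives and gluon fields. Using
$L\gamma_5=-L$ and $\gamma_5\Omega L=\Omega L$, its correlator with
$\bar si\gamma_5d$ at $p=0$ is
\beq
\langle\tr\Omega_{\mu\nu}L\,\cS_s\gamma_5\cS_d\rangle
=\frac{\langle\tr\Omega_{\mu\nu}L\,(\cS_d-\cS_s)\rangle}{m_s+m_d}\;.
\label{left}
\eeq
This vanishes for $m_d=m_s$. For either photon parity, the analogue of
(\ref{sr}) then reads $F_KT^\Omega_K=-2m_s\hat\Pi^\Omega_P(0)$. Under the
usual PCAC assumption that only the Goldstone pole can grow like $1/m_s$,
the amplitude vanishes in the chiral limit. In a covariant ladder model
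with dressed vertices this applies to the one-body operator alone, so even
omitting $\Sigma_w$ does not produce an $\cO(p^4)$ term.

The chiral quark model provides an explicit check. For $m=0$ and
$G^{-1}=S^{-1}-M$ with constant $M$, one has
$GVG=XG+G\bar X+M\,G(X+\bar X)G$. Take the trace with a pointlike kaon
vertex $\gamma_5$. The last term is proportional to $M\Pi_P(p^2)$, computed
with constituent quarks. By (\ref{wi}), the first two terms give
$-M\Pi_P(0)$ with the same factor. The sum vanishes at $p^2=0$ in any
regularization which respects these identities.

We turn to the one-loop expansion of (\ref{sr}), taking $m_u=m_d$. The
lowest-order tensor current of $\chi$PT \cite{cm}, in the conventions of
eq.~(9) of ref.~\cite{ms}, is
\begin{gather}
\bar q_a\sigma_{\mu\nu}Rq_b=\tfrac12f^2\,
(J_{\mu\nu}+i\tilde J_{\mu\nu})_{ba}\;,\nonumber\\
J_{\mu\nu}=-e\,a'_T\,F_{\mu\nu}\{Q,U\}
-ia_T\,(D_\mu UD_\nu U^\dagger-D_\nu UD_\mu U^\dagger)\,U\;.
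\label{cur}
\end{gather}
Here $U=e^{i\phi/f}$, $f\simeq92$~MeV, $Q$ is the quark charge matrix and
$D_\mu U=\partial_\mu U+ieA_\mu[Q,U]$. The left-handed current follows by
parity. At tree level $\tau_d=\tau_s=\tau_0=-2f^2a'_T$.

The one-loop graphs contribute nothing to $\hat\Pi_P$, for the following
reasons.

(i) The Wess--Zumino--Witten term first enters one order higher. Without
it, parity requires an odd number of meson lines at the pseudoscalar
density and at the tensor vertex, and an even number at all other vertices.
Any cut separating the two operators thus crosses an odd number of lines. A
loop lying between them would allow a two-line cut. Hence they are joined
by a kaon line, and the loop is attached at a single vertex.

(ii) The photon must leave from the tensor vertex or from a loop attached
to it. Otherwise that vertex would depend on the single momentum $k'$, from
which no antisymmetric tensor can be formed.

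(iii) A loop at the tensor vertex depends only on $k$, and (\ref{cur})
supplies at most one power of $p$. That power would multiply a
gauge-invariant vector made of $k$ and $\varepsilon$, which vanishes for a
real photon. This subgraph is therefore a constant times $f_{\mu\nu}$.

(iv) A loop at the density is a constant, and a loop on the kaon line gives
a self-energy linear in $p^2$.

The loops thus change only the position and the residue of the pole. At
this order $\hat\Pi_P$ comes from tree graphs with one higher-order vertex.
Since the pole is of chiral order $p^{-2}$, their regular part is a
polynomial of order $p^0$, that is, a constant $c$ independent of the light
quark masses. We conclude that
\beq
F_KT_K=\tau_d+\tau_s-c\,(m_s+m_d)+\cO(m_q^2\ln^2m_q)\;.
\label{nlo}
\eeq
\emph{All one-loop chiral logarithms of the direct amplitude are contained
in the physical values of $\tau_d$, $\tau_s$ and $F_K$.} The constant $c$
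is to be taken in the same subtraction scheme as the $\tau_a$.

To display the logarithms, we average (\ref{cur}) over the meson fields.
Let
\beq
\mu_P=\frac{M_P^2}{32\pi^2f^2}\ln\frac{M_P^2}{\mu_\chi^2}\;,
\eeq
so that a renormalized meson propagator at coincident points is
$2f^2\mu_P$. As in (iii), $\langle\phi D_\nu\phi\rangle=0$ for a real
photon. Moving one derivative then gives
\beq
\langle D_\mu\phi D_\nu\phi-D_\nu\phi D_\mu\phi\rangle
=-\langle\phi\,[D_\mu,D_\nu]\phi\rangle
=-ieF_{\mu\nu}\,\langle\phi\,[Q,\phi]\rangle\;,
\eeq
and therefore
\beq
\langle J_{\mu\nu}\rangle=-eF_{\mu\nu}\,\Big(a'_T\,\{Q,\langle U\rangle\}
+\frac{a_T}{f^2}\,\langle\phi\,[Q,\phi]\rangle\Big)\;.
\eeq
The $dd$ and $ss$ entries of $\phi[Q,\phi]$ are $2\pi^+\pi^-$ and
$2K^+K^-$, with averages $4f^2\mu_\pi$ and $4f^2\mu_K$. Those of
$\langle U\rangle=1-\langle\phi^2\rangle/2f^2$ are
$1-3\mu_\pi-2\mu_K-\frac13\mu_\eta$ and $1-4\mu_K-\frac43\mu_\eta$. With
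$r=a_T/a'_T$, and up to counterterms linear in the quark masses,
\begin{align}
\tau_d&=\tau_0\,[\,1-(3+6r)\mu_\pi-2\mu_K-\tfrac13\mu_\eta\,]\;,
\nonumber\\
\tau_s&=\tau_0\,[\,1-(4+6r)\mu_K-\tfrac43\mu_\eta\,]\;.
\label{taulog}
\end{align}
(Meson-loop corrections to $\tau$ were studied in an instanton model in
ref.~\cite{gkms}.) The logarithms of the decay constant are
$F_K=\sqrt2f\,[1-\frac34\mu_\pi-\frac32\mu_K-\frac34\mu_\eta]$ \cite{gl}.
Equation (\ref{nlo}) now yields the one-loop form factor
\beq
T_K=\frac{\sqrt2\,\tau_0}{f}\Big[1-\big(\tfrac34+3r\big)\mu_\pi
-\big(\tfrac32+3r\big)\mu_K-\tfrac1{12}\mu_\eta
+\kappa_1M_K^2+\kappa_2M_\pi^2\Big]\;,
\label{logs}
\eeq
where $\kappa_{1,2}(\mu_\chi)$ collect the counterterms.

Two checks are available. For $r=0$ the $d$--$s$ block of (\ref{cur}) is
proportional to $U$, so (\ref{logs}) must have the logarithms of
$F_KM_K^2$. It does, since $M_K^2$ carries the factor $1+\frac23\mu_\eta$
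\cite{gl}. Also, the charged loops in (\ref{taulog}) occur in the
combination $a'_T+3a_T$, which is the one found for
$K^+\to\pi^+\gamma\gamma$ in ref.~\cite{ms}.

\section{Results and discussion}

Equations (\ref{CK}) and (\ref{srfin}) give the whole CP-conserving direct
amplitude of the operator considered:
\beq
|C_{K_2}|=G_F\lambda_u\,\frac{|\hat B_\sigma|}{6\pi}\,
\frac{m_s+m_d}{F_K}\,
\Big|\,\frac{m_s\tau_d-m_d\tau_s}{m_s-m_d}+\frac{m_s+m_d}{2}\,\Delta\,
\Big|\;.
\label{final}
\eeq
It is exact in QCD and does not depend on $\hat B_F$. Counting a quark mass
as $p^2$, it starts at $\cO(p^6)$, and eq.~(\ref{nlo}) gives it through
$\cO(p^8)$.

The one-loop terms are sizeable. For $\mu_\chi=770$~MeV one has
$\mu_\pi\simeq-0.024$, $\mu_K\simeq-0.081$ and $\mu_\eta\simeq-0.076$. With
$r\simeq0.4$ from ref.~\cite{ms}, the logarithms in (\ref{logs}) amount to
$+27\%$, close to the whole error assigned to the tree-level result. In
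(\ref{nlo}) they are included in known quantities, and neither $r$ nor
$\mu_\chi$ appears. A calculation of $T_K$ at one set of small quark
masses, for instance an $SU(3)$-symmetric one, would fix $c$ and with it
the physical amplitude to this order.

Table 1 lists the unsubtracted lattice values of $\tau_d$ and $\tau_s$ from
ref.~\cite{bbgs}, with the combination $\bar\tau$ formed from them. The
divergence is visible in $\tau_s$, whereas $\bar\tau$ is stable as the
lattice spacing decreases. We adopt $|\bar\tau|\simeq46$~MeV and
$m_s+m_d\simeq97$~MeV, both in the $\overline{\rm MS}$ scheme at 2~GeV. The
first term of (\ref{srfin}) alone then gives $|T_K|\simeq0.59$.

We have not computed $\Delta$, or equivalently $c$, from first principles,
and the following is only an estimate. Suppose that $\Pi_S-\hat\Pi_P$ is
represented by one pole of mass $M_S$, whose residue cancels that of the
kaon at large $p^2$, in the manner of a Weinberg sum rule \cite{wein}. Then
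$(m_s+m_d)\Delta=F_KT_KM_K^2/M_S^2$, so that
\beq
T_K\simeq\frac{2\bar\tau}{F_K\,(1-M_K^2/M_S^2)}\;.
\label{est}
\eeq
For $M_S$ between 1.5 and 1.0~GeV this gives $|T_K|\simeq0.66$--$0.78$ and
\beq
|C_{K_2}|\simeq(4.3\mbox{--}5.1)\times10^{-12}\,{\rm MeV}^{-1}
\times|\hat B_\sigma(2\,{\rm GeV})|\;.
\eeq
The range reflects the choice of $M_S$ and is not a rigorous error. For
$|\hat B_\sigma|$ of order 0.2, the direct term is below 2\% of the
measured amplitude.

Table 2 compares the determinations. The total of ref.~\cite{kkkp} has the
right order of magnitude, but its composition does not survive. The
off-shell part, dominant there, is zero, and the magnetic part comes out
about five times larger than in that model. The latter comparison is only
indicative, because the model has no definite renormalization scale.

The cancellation (\ref{zero}) uses neither the size of the quark masses nor
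the phase of $B_F$. It therefore applies also to the CP-violating kaon
amplitude of ref.~\cite{ep} and to the potential-model treatment of
$B_s\to\gamma\gamma$ in ref.~\cite{ekp}. For future bound-state
calculations, eqs.~(\ref{zero}) and (\ref{let}) provide tests with no free
parameters. The quantity which such calculations, or the lattice, still
have to supply is $\Delta$.

\newpage
\section*{Tables}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
ensemble & $a$ (fm) & $|\tau_d|$ & $|\tau_s|$ & $|\bar\tau|$\\
\hline\hline
B64 & 0.080 & 47.29(20) & 78.98(18) & 46.1\\ \hline
C80 & 0.068 & 47.03(19) & 81.00(18) & 45.7\\ \hline
D96 & 0.057 & 47.38(24) & 84.21(25) & 46.0\\ \hline
\end{tabular}
\end{center}
\caption{Unsubtracted tensor coefficients in MeV, from table IV of
ref.~\cite{bbgs} (``tm'' currents). They have the same sign. The last
column is the combination in eq.~(\ref{srfin}), for $m_s/m_d=27$.}
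\end{table}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & magnetic part & total\\
\hline\hline
truncated bound-state model \cite{kkkp} & 6 & 68\\ \hline
tree-level $\chi$PT \cite{ms} & $38\pm13$ & $38\pm13$\\ \hline
eq.~(\ref{srfin}), first term only & 29 & 29\\ \hline
eq.~(\ref{srfin}) with the estimate (\ref{est}) & 32--38 & 32--38\\ \hline
\end{tabular}
\end{center}
\caption{The hadronic factor $F_{\rm dir}$ of eq.~(\ref{CK}) in MeV. The
first row is converted from the $M_K=500$~MeV entry, choice (I), in table 2
of ref.~\cite{kkkp}. The second uses $|T_K|=2\sqrt2fa'_T$ with
$2M_Ka'_T=3\pm1$.}
\end{table}

\end{document}
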